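# Exact Entanglement Efficiencies with Ancillas in $\mathcal{PT}$-Symmetric and Conventional Quantum Mechanics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Without ancillas, a two-qubit Hamiltonian generates entanglement at a rate of at most $1.9123\,\Omega$, where $\Omega$ measures the strength of the interaction. We find the sharp bound when ancillas of any dimension are allowed. It is $2.5280\,\Omega$, and it is reached exactly by the isotropic exchange interaction, for which one ancillary qubit on each side suffices. We also show that ancillas help precisely when all three canonical couplings are nonzero. Finally, we determine the entanglement capacity of the projector onto a maximally entangled state of two $d$-level systems. For $d\geq3$ it is independent of $d$, and no finite-dimensional ancilla attains it.

## I. Introduction

A $\mathcal{PT}$-symmetric Hamiltonian need not be a Hermitian matrix. If the symmetry is unbroken, it still generates a unitary evolution with respect to the $\mathcal{CPT}$ inner product [1]. One can therefore ask how fast it entangles two systems. Following Pati [2], Zielinski and Wang [3] answered this for two isolated qubits. The largest rate is $1.9123\,\Omega$ ebits per unit time, as Dür *et al.* [4] had found in the Hermitian case.

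This is not the true limit, because each party may hold an ancilla on which the Hamiltonian does not act. The optimal rate with ancillas equals the asymptotic entanglement capacity [5]. Childs, Leung, Verstraete and Vidal [6] computed it for two qubits when one of the three canonical couplings vanishes. It is also known for product Hamiltonians [7]. In these cases ancillas do not help.

The standard example in which they do help is the exchange interaction $\sum_k\sigma_k\otimes\sigma_k$. Dür *et al.* gave a state with qubit ancillas whose rate is $5.056$. The numerical work in [6] suggested that qubit ancillas are optimal, but left open any bound on the ancilla dimension. The best upper bound we know of is $5.737$, which follows from [6] by adding the three terms. General bounds in terms of the operator norm [8], including the recent one of Stottmeister [9], give $6.49$ or more.

We prove that $5.056$ is the exact value. This yields the sharp form of the result of [3] in the presence of ancillas. We then solve the corresponding problem in every higher dimension.

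We first fix the setting and compute the rate of a particular family of states. Next we bound the rate of arbitrary states. We then turn to general two-qubit Hamiltonians and to $d$-level systems.

## II. Bipartite systems

### A. The entanglement rate

As in [3], the composite system carries the product of the $\mathcal{CPT}$ inner products of its parts, and $H$ is self-adjoint with respect to it. Each party also holds an ancilla of arbitrary finite dimension. All adjoints and orthonormal bases refer to these inner products, so the $\mathcal{PT}$-symmetric and the Hermitian problem coincide (see also [10]). We set $\hbar=1$ and use natural logarithms. Rates quoted in ebits have been divided by $\ln2$.

Write a state as $\sum_{ij}F_{ij}|i\rangle\otimes|j\rangle$, where $i$ and $j$ label orthonormal bases of the two sides, ancillas included. By enlarging an ancilla we may take $F$ to be square. An operator $A\otimes B$ acts as $F\mapsto AFB^{T}$, and the inner product is $\langle F,G\rangle=\operatorname{tr}F^\dagger G$.

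For $\|F\|=1$ the entanglement content is $E=-\operatorname{tr}(F^\dagger F\ln F^\dagger F)$. Differentiating along $\dot F=-iHF$ gives, for any normalization,

$$
\Gamma(H,F)=\frac{dE}{dt}=\frac{2\operatorname{Im}\langle HF,\Lambda(F)\rangle}{\|F\|^2},\qquad \Lambda(F)=F\ln F^\dagger F. \tag{1}
$$

Let $\Gamma_{\max}(H)$ be the supremum over all states and all ancillas. It is subadditive and positively homogeneous in $H$. It is unaffected by local terms and local unitaries. If $H$ is a real matrix, replacing $F$ by $\bar F$ shows that $\Gamma_{\max}(-H)=\Gamma_{\max}(H)$.

Since (1) is continuous in $F$, we may assume that $F$ is invertible when proving upper bounds.

### B. The exchange interaction

For a spin $\vec S$, let $\mathcal P$ reverse the order of the $S_z$ basis, let $\mathcal T$ be complex conjugation, and put $\mathcal C=e^{-2\theta S_y}\mathcal P$. For spin $1/2$ and $\tanh\theta=\sin\varphi$, this is the $\mathcal C$ operator of [3]. The $\mathcal{CPT}$ inner product has the metric $e^{2\theta S_y}$, and $\tilde S_k=e^{-\theta S_y}S_ke^{\theta S_y}$ are self-adjoint spin operators for it.

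The coupling $\sum_k\tilde S_k\otimes\tilde S_k$ of two such spins is $\mathcal{PT}$-symmetric. It is a non-Hermitian matrix when $\theta_1\neq\theta_2$. In $\mathcal{CPT}$-orthonormal bases it takes the usual form, which for qubits we normalize as

$$
H_{\rm ex}=\sum_{k=1}^3\sigma_k\otimes\sigma_k .
$$

Let $P_d$ be the projector onto $d^{-1/2}\sum_{j}|j\rangle\otimes|j\rangle$. Up to a local unitary, $H_{\rm ex}=\mathbb 1-4P_2$. Hence

$$
\Gamma_{\max}(H_{\rm ex})=4\,\Gamma_{\max}(P_2). \tag{2}
$$

On matrices, $P_d$ acts as

$$
P_dF=\frac{\mathbb 1}{d}\otimes\operatorname{tr}_dF=\frac1{d^2}\sum_{g=1}^{d^2}F_g,\qquad F_g=U_gFU_g^\dagger. \tag{3}
$$

Here $\operatorname{tr}_d$ is the partial trace over the $d$-level factor, and the $U_g$ are the Weyl unitaries on that factor. For $d=2$ they are $\mathbb 1$ and the Pauli matrices.

### C. States with two Schmidt levels

Let $Q$ be a projection matrix with $P_dQ=p\mathbb 1$, and take $F=\mathbb 1+(ie^x-1)Q$. Then $\Lambda(F)=2ixe^xQ$, and (1) gives

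$$
\Gamma(P_d,F)=\frac{4xe^x\,p(1-p)}{pe^{2x}+1-p}. \tag{4}
$$

For $d=2$, let $Q$ project onto a Bell state of the qubit and an ancillary qubit, so that $p=1/4$. Then (4) is largest at $x=u_2=\ln r$, where $r>\sqrt3$ solves

$$
\ln r=\frac{r^2+3}{r^2-3}. \tag{5}
$$

The difference of the two sides is increasing, and it changes sign in the interval $4.147<r<4.148$. The resulting rate is

$$
\Gamma(P_2,F)=\frac{3r}{r^2-3}\approx0.87614. \tag{6}
$$

This is the state found in [4].

## III. Entanglement generation

### A. The rate as a sum over pairs

Since $\Lambda(F_g)=U_g\Lambda(F)U_g^\dagger$ and $P_dF$ commutes with every $U_g$, we have

$$
\Gamma(P_d,F)=\frac{2}{d^2T_0}\sum_{g\ne h}\operatorname{Im}\langle F_g,\Lambda(F_h)\rangle,\qquad T_0=\sum_g\|F_g\|^2 .
$$

Take singular value decompositions $F_g=\sum_is_{gi}|\varphi_{gi}\rangle\langle\chi_{gi}|$. For two labels $(g,i)$ and $(h,j)$ define

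$$
\begin{aligned}
x&=\ln(s_{hj}/s_{gi}),\\
z&=\langle\varphi_{gi}|\varphi_{hj}\rangle\langle\chi_{hj}|\chi_{gi}\rangle,\\
w&=\tfrac12\left(|\langle\varphi_{gi}|\varphi_{hj}\rangle|^2+|\langle\chi_{gi}|\chi_{hj}\rangle|^2\right).
\end{aligned}
$$

Then $|z|\le w$, and for fixed $g,h$ the matrix $w$ is doubly stochastic. These two facts are the basis of the bound in [6]. Exchanging the two labels sends $(x,z,w)$ to $(-x,\bar z,w)$. With the abbreviation

$$
[f]=\sum_{g\neq h}\sum_{i,j}s_{gi}s_{hj}\,f,
$$

we obtain

$$
\Gamma(P_d,F)=\frac{2\,[x\operatorname{Im}z]}{d^2T_0},\qquad [w\cosh x]=(d^2-1)T_0. \tag{7}
$$

To go further, we give each singular value a phase that depends on its size. For real $\xi$, put

$$
V_g=\sum_is_{gi}^{\,i\xi}|\varphi_{gi}\rangle\langle\chi_{gi}|,\qquad M_g=(F_g^\dagger F_g)^{1/2},\qquad N_g=(F_gF_g^\dagger)^{1/2},
$$

where the $i$ in the exponent is the imaginary unit. The matrix $V_g$ is unitary, and we set

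$$
G_g=V_gM_g=N_gV_g .
$$

With $\zeta=e^{i\xi x}z$, the following pair sums have simple expressions:

$$
\begin{aligned}
T_1&=\sum_{g\ne h}\operatorname{Re}\langle G_g,G_h\rangle=[\operatorname{Re}\zeta],\\
T_2&=\tfrac12\sum_{g\ne h}\operatorname{tr}(M_gM_h+N_gN_h)=[w],\\
T_3&=\sum_{g\ne h}\operatorname{Re}\operatorname{tr}(V_g^\dagger V_hM_h^2)=[\cosh x\operatorname{Re}\zeta].
\end{aligned}\tag{8}
$$

### B. An inequality for each pair

For $u>0$ and $\tau\geq0$ define

$$
\xi=\frac{\pi}{2u},\qquad a=\frac1{\sinh u},\qquad a_0=\frac{u-\tanh(u/2)}2,\qquad \epsilon=\cosh x-1,
$$

$$
A=a_0+(a-\tau)\epsilon,\qquad D=a_0+\tau\epsilon .
$$

We need two choices of the parameters:

* (i) $u=u_2$ and $\tau=0.086$.
* (ii) $u=u_*$ and $\tau=0$, where $u_*\approx1.5434$ solves $u\tanh(u/2)=1$.

In case (ii) one has $a=a_0=\kappa/2$, where $\kappa=u_*-1/u_*$.

**Lemma 1.** *In both cases $|De^{i\xi x}-ix|\le A$ for all real $x$, with equality only at $x=0,\pm u$. Consequently*

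$$
S:=Aw-D\operatorname{Re}\zeta-x\operatorname{Im}z\ \ge0. \tag{9}
$$

*Proof.* Inequality (9) follows from the first claim, because $S=Aw-\operatorname{Re}\big((De^{i\xi x}-ix)z\big)$ and $|z|\le w$.

The first claim is even in $x$ and is an equality at $x=0$, so let $x>0$. We have

$$
A^2-|De^{i\xi x}-ix|^2=(A+D-x)(A-D+x)-2Dx(1-\sin\xi x).
$$

The function $B=A+D-x=2a_0+a\epsilon-x$ satisfies $B(u)=B'(u)=0$ and $B''=a\cosh x$. We must show

$$
B\left(1+(a-2\tau)\frac{\epsilon}{x}\right)\ \ge\ 2(a_0+\tau\epsilon)(1-\sin\xi x). \tag{10}
$$

Both sides vanish at $x=u$.

In case (i), the enclosure of $r$ gives

$$
\begin{gathered}
1.4223<u<1.4227,\quad 0.5119<a<0.5121,\quad 0.4054<a_0<0.4056,\\
\cosh u-1<1.195,\quad \coth u>1.123,\quad \xi^2<1.22 .
\end{gathered}
$$

In case (ii) we use $1.54<u<1.55$.

*The range $x=ut$ with $0<t<1$.* Write $B=2a_0(1-t)^2f_1(t)$ and $1-\sin\xi x=(1-t)^2f_2(t)$. Taylor's formula at $t=1$ gives

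$$
f_1=\frac{au^2}{2a_0}\int_0^1v\cosh\big(u(v+t-vt)\big)\,dv,\qquad
f_2=\frac{\pi^2}4\int_0^1v\sin\Big(\frac\pi2(v+t-vt)\Big)\,dv .
$$

On $[0,1]$ all derivatives of $f_1$ are nonnegative, and $f_2'''\le0$. Expanding at $t=0$ therefore yields

$$
f_1\ge1+\Big(2-\frac u{2a_0}\Big)t+\Big(3-\frac u{a_0}+\frac{au^2}{4a_0}\Big)t^2,
$$

$$
f_2\le1+\Big(2-\frac\pi2\Big)t+(3-\pi)t^2\le1+0.43t-0.14t^2 .
$$

Also $x^2/2\le\epsilon\le(\cosh u-1)t^2$.

Divide (10) by $2a_0(1-t)^2$. In case (i) the left side minus the right side is at least

$$
\begin{aligned}
&(1+0.245t+0.128t^2)(1+0.24t)-(1+0.254t^2)(1+0.43t-0.14t^2)\\
&\qquad\ge0.055t+0.072t^2-0.079t^3>0 .
\end{aligned}
$$

In case (ii) it is at least $(1+0.27t)(1+0.34t)-(1+0.43t)>0$.

*The range $x=u+\delta$ with $\delta>0$.* Here $1-\sin\xi x\le\xi^2\delta^2/2$, and

$$
B=\coth u\,(\cosh\delta-1)+\sinh\delta-\delta\ge\frac{\delta^2}2\,q,\qquad q=\Big(1+\frac{\delta^2}{12}\Big)\coth u+\frac\delta3 .
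$$

It therefore suffices to show

$$
q>2\xi^2a_0\qquad\text{and}\qquad(a-2\tau)q\ge2\xi^2\tau x .
$$

The first inequality holds in both cases because $2\xi^2a_0<1<q$. The second is trivial in case (ii). In case (i) the difference of its two sides is at least

$$
0.3399\,(1.12+\delta/3+0.093\delta^2)-0.21\,(1.423+\delta)\ \ge\ 0.081-0.097\delta+0.031\delta^2 .
$$

This is positive, since its discriminant is negative. ∎

### C. An inequality for four matrices

For qubits we need a constraint that uses the fact that there are only four matrices $F_g$. As in three-point bounds for spherical codes [11], we obtain it from sums of squares involving triples. Traces of products of three matrices have no definite sign here, so we arrange for them to cancel.

**Lemma 2.** *Let $G_g=V_gM_g=N_gV_g$, $g=1,\dots,4$, be polar decompositions of any four square matrices of the same size, with $V_g$ unitary. Let $T_0=\sum_g\|G_g\|^2$, and let $T_1,T_2,T_3$ be the trace sums in (8). For $r>3$ put*

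$$
y=\sqrt{r^2-9},\qquad \nu=\frac{(r-3)(7r^2-6r-9-4ry)}{6(r-1)} .
$$

*Then*

$$
6T_0+\frac{(r-1)(r+3)}2T_1+\frac{(r+1)(r-3)}2T_2+\nu\,(3T_0-T_1-T_2+T_3)\ \ge0. \tag{11}
$$

*Proof.* Set

$$
\begin{gathered}
m=(r-1)^2,\qquad n=4r,\qquad k=(r+1)(r-3),\\
b=(r+1)y-k,\qquad c=(r-1)y-k .
\end{gathered}
$$

For $g\ne h$ define

$$
X_{gh}=mG_g+kV_hM_g+nG_h,\qquad Y_{gh}=bN_hV_g+kV_hM_g+cG_h .
$$

We expand the nonnegative quantities

$$
\Sigma_X=\sum_g\Big\|\sum_{h\ne g}X_{gh}\Big\|^2,\qquad
\Sigma_Y=\sum_g\ \sum_{\substack{h<l\\ h,l\ne g}}\|Y_{gh}-Y_{gl}\|^2 .
$$

Let $T_M=\sum_{g\ne h}\operatorname{tr}M_gM_h$ and $T_N=\sum_{g\ne h}\operatorname{tr}N_gN_h$. Summing over ordered triples of distinct indices, let

$$
Z=\sum\operatorname{Re}\operatorname{tr}M_g^2V_h^\dagger V_l,\qquad
L=\sum\operatorname{Re}\operatorname{tr}V_g^\dagger N_hG_l,\qquad
L'=\sum\operatorname{Re}\operatorname{tr}M_gV_h^\dagger G_l .
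$$

The table lists the real parts of the inner products that occur. The middle column is summed over $g$ and $h=l\ne g$. The last column is summed over distinct $g,h,l$.

| Inner product | $h=l$ | $h\neq l$ |
|---|---|---|
| $\langle G_h,G_l\rangle$ | $3T_0$ | $2T_1$ |
| $\langle V_hM_g,V_lM_g\rangle$ | $3T_0$ | $Z$ |
| $\langle N_hV_g,N_lV_g\rangle$ | $3T_0$ | $2T_N$ |
| $\langle V_hM_g,G_l\rangle$ | $T_M$ | $L'$ |
| $\langle N_hV_g,G_l\rangle$ | $T_3$ | $L$ |
| $\langle N_hV_g,V_lM_g\rangle$ | $T_1$ | $L$ |

The last row uses $\operatorname{tr}V_g^\dagger N_hV_lM_g=\operatorname{tr}G_g^\dagger N_hV_l$. In addition, $\sum_{g\ne h}\operatorname{Re}\langle G_g,V_hM_g\rangle=T_3$. We find

$$
\begin{aligned}
\Sigma_X={}&(9m^2+3k^2+3n^2)T_0+(6mn+2n^2)T_1+2knT_M+6mkT_3\\
&+k^2Z+2knL',\\[2pt]
\Sigma_Y={}&6(b^2+k^2+c^2)T_0+(4bk-2c^2)T_1+4kcT_M-2b^2T_N+4bcT_3\\
&-k^2Z-2kcL'-2b(k+c)L .
\end{aligned}
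$$

In the sum $\Sigma_X+\Sigma_Y$, the term $Z$ cancels. Since $k(n+k)=(r^2-1)y^2$, we have $k(n-c)=b(k+c)$. The remaining triple terms are therefore a multiple of $L'-L$.

Now repeat the computation for the matrices $G_g^\dagger$. This replaces $V_g$ by $V_g^\dagger$ and exchanges $M_g$ with $N_g$. It fixes $T_0,T_1,T_3$, exchanges $T_M$ with $T_N$, and exchanges $L$ with $L'$. Averaging the two results removes all triple terms and gives $\sum_{j=0}^3c_jT_j\ge0$, where

$$
\begin{aligned}
c_0&=9m^2+3n^2+9k^2+6b^2+6c^2, & c_1&=6mn+2n^2+4bk-2c^2,\\
c_2&=2kn+4kc-2b^2, & c_3&=6mk+4bc .
\end{aligned}
$$

Substituting the definitions,

$$
\begin{aligned}
c_3&=12(r^2-1)\nu, & c_0-3c_3&=72(r^2-1),\\
c_1+c_3&=6(r^2-1)(r-1)(r+3), & c_2+c_3&=6(r^2-1)(r+1)(r-3).
\end{aligned}
$$

Division by $12(r^2-1)$ gives (11). ∎

### D. Entanglement capability of the exchange interaction

Let $d=2$, take $r$ from (5), and use the parameters of case (i). Put $\lambda=2r/(r^2-3)$. Then

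$$
a=\lambda\,\frac{r^2-3}{r^2-1},\qquad a_0=\lambda\,\frac{r+3}{2(r+1)}, \tag{12}
$$

where the second equality uses (5).

By (7) and (8),

$$
3T_0-T_1-T_2+T_3=[\epsilon\,(w+\operatorname{Re}\zeta)]\ge0 .
$$

So (11) remains true if $\nu$ is increased. The enclosure of $r$ gives $\nu<2.375$ and $\lambda/(r^2-1)<0.0361$, hence $\lambda\nu/(r^2-1)<\tau$. Multiplying (11) by $\lambda/(r^2-1)$, we conclude that $[K]\ge0$, where

$$
K=\frac{\lambda}{r^2-1}\left(2w\cosh x+\frac{(r-1)(r+3)}2\operatorname{Re}\zeta+\frac{(r+1)(r-3)}2\,w\right)+\tau\epsilon\,(w+\operatorname{Re}\zeta).
$$

Using (12), one checks term by term that

$$
S+K=\lambda w\cosh x-x\operatorname{Im}z .
$$

Lemma 1 gives $[S]\ge0$. Hence $[x\operatorname{Im}z]\le\lambda[w\cosh x]=3\lambda T_0$. By (7) this means $\Gamma(P_2,F)\le3\lambda/2$ for every state and all ancillas, which is the value attained in (6). With (2) we arrive at the main result.

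**Theorem 1.** *With ancillas of arbitrary finite dimension,*

$$
\Gamma_{\max}(H_{\rm ex})=\frac{12r}{r^2-3},\qquad\text{where }\ \ln r=\frac{r^2+3}{r^2-3},\quad r\approx4.1475 .
$$

*This equals $5.0560$ ebits per unit time. It is attained with one ancillary qubit on each side.*

### E. Efficiency of general two-qubit systems

Up to local terms and local unitaries, every two-qubit Hamiltonian has the form

$$
H=\sum_k\mu_k\,\sigma_k\otimes\sigma_k,\qquad\mu_1\ge\mu_2\ge|\mu_3|,
$$

and the parameter of [3] is $\Omega=\mu_1+\mu_2$ [4]. Reversing the sign of one coupling is locally equivalent to $H\mapsto-H$. We may therefore take $\mu_3\ge0$.

Let $\alpha=2x_0/\cosh x_0$, where $x_0\tanh x_0=1$. This is the constant $1.9123$ ebits. The largest rate without ancillas is $\alpha\Omega$ [3,4], and $\Gamma_{\max}(\sigma_k\otimes\sigma_k)=\alpha$ [6].

Write $H$ as $\mu_3H_{\rm ex}$ plus two product terms, with coefficients $\mu_1-\mu_3$ and $\mu_2-\mu_3$. Subadditivity gives

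$$
\Gamma_{\max}(H)\le\alpha\Omega+\big(\Gamma_{\max}(H_{\rm ex})-2\alpha\big)\mu_3 .
$$

The coefficient of $\mu_3$ is positive. Moreover $\mu_3\le\Omega/2$, with equality only in the isotropic case.

For a lower bound, use the equivalent Hamiltonian that acts as $F\mapsto\sum_k\mu_k\sigma_kF\sigma_k$. Let $Q_0$ be a Bell projection as in Sec. II C, and let $Q_k=\sigma_kQ_0\sigma_k$. These four projections are mutually orthogonal. With $\rho=e^{x_0}$, take

$$
F=Q_0+i\rho\,Q_1+\rho e^{i\phi}Q_2+i\rho^2e^{i\phi}Q_3 .
$$

Equation (1) gives the rate $\alpha(\mu_1+\mu_2\sin\phi+\mu_3\cos\phi/\cosh x_0)$. Maximizing over $\phi$, we obtain the following.

**Theorem 2.** *For every two-qubit Hamiltonian, in ebits and with constants rounded to four decimals,*

$$
1.9123\left(\mu_1+\sqrt{\mu_2^2+0.3052\,\mu_3^2}\right)\le\Gamma_{\max}(H)\le1.9123\,\Omega+1.2315\,\mu_3\le2.5280\,\Omega .
$$

*For $\Omega>0$, the value $2.5280\,\Omega$ is reached if and only if $\mu_1=\mu_2=\mu_3$. Ancillas increase the maximal rate if and only if $\mu_3\neq0$.*

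That they do not help for $\mu_3=0$ is the result of [6].

### F. Efficiency in higher dimensions

Now let $d\ge3$, and use the parameters of case (ii). Put $\rho=e^{u_*}$, and recall that $\kappa=u_*-1/u_*$.

*Upper bound.* Since $\|\sum_gG_g\|^2=T_0+[\operatorname{Re}\zeta]$, Eq. (7) and Lemma 1 give

$$
d^2T_0\,\big(\kappa-\Gamma(P_d,F)\big)=\kappa\Big\|\sum_gG_g\Big\|^2+2[S]\ \ge0. \tag{13}
$$

*Lower bound.* At $x=u_*$ and $p=p_*=1/(1+\rho)\approx0.176$, expression (4) equals $\kappa$. It therefore suffices to construct projections $Q$ with $P_dQ=p\mathbb 1$ and $p$ arbitrarily close to $p_*$. We use a sparse construction similar in spirit to those for tight fusion frames [12].

Choose integers $m,n$ with $p=m/(dn)$ close to $p_*$, so that $1/6<p<1/3$. Divide $[0,m]$ into $m$ consecutive unit intervals $I_l$. Also divide it into $n$ consecutive intervals $J_j$ of length $dp$. In $\mathbb C^d\otimes\mathbb C^n$ define the unit vectors

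$$
|q_l\rangle=\sum_j|I_l\cap J_j|^{1/2}\;|l+j\bmod d\rangle\otimes|j\rangle .
$$

Because $dp<d-1$, each $J_j$ overlaps at most $d$ consecutive intervals $I_l$. The vectors are therefore orthonormal, and $Q=\sum_l|q_l\rangle\langle q_l|$ is a projection.

Because $dp>1/2$, each $I_l$ overlaps at most three consecutive intervals $J_j$. Hence $\operatorname{tr}_dQ$ is diagonal, with entries $|J_j|=dp$. This is the condition $P_dQ=p\mathbb 1$.

*The supremum is not attained.* Suppose that a finite matrix $F$ has rate $\kappa$. Identity (13) also holds for singular $F$, provided a term of $2[S]$ with $s_{gi}s_{hj}=0$ is read as $\kappa w(s_{gi}^2+s_{hj}^2)/2$.

Every term on the right of (13) must vanish, so $\sum_gG_g=0$. By Lemma 1, a nonzero singular value has $w\ne0$ only with partners at $x=0$ or $x=\pm u_*$. The equality $S=0$ forces $\zeta=w$ in the first case and $\zeta=-w$ in the second.

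All $F_g$ have the same singular values. Call $s_{\max}\rho^{-k}$ level $k$, and let $m_k\geq0$ be its multiplicity. Let $W_{kl}=W_{lk}$ be the sum of $w$ over levels $k$ and $l$, averaged over all pairs $(g,h)$, including $g=h$. Put $W_{-1,0}=0$. Double stochasticity gives

$$
W_{k,k-1}+W_{kk}+W_{k,k+1}=m_k .
$$

Taking the inner product of $\sum_hG_h=0$ with the level-$k$ part of $V_g$, and averaging over $g$, gives

$$
W_{kk}=\rho\,W_{k,k-1}+\rho^{-1}W_{k,k+1}.
$$

Thus $m_k=e_k+\rho e_{k-1}$, where $e_k=(1+\rho^{-1})W_{k,k+1}$. The finite sum $\sum_km_k(-\rho)^{-k}$ then telescopes to zero.

Since the $m_k$ are integers and $m_0>0$, the number $\rho=e^{u_*}$ is algebraic. So is $u_*=(\rho+1)/(\rho-1)$. This contradicts the Hermite–Lindemann theorem, which states that $e^u$ is transcendental for every algebraic $u\neq0$. We have proved the following.

**Theorem 3.** *For every $d\ge3$,*

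$$
\Gamma_{\max}(P_d)=u_*-\frac1{u_*},\qquad\text{where }\ u_*\tanh\frac{u_*}2=1 .
$$

*This equals $1.2919$ ebits per unit time. No state with finite-dimensional ancillas attains it.*

For example, the biquadratic coupling $(\sum_k\tilde S_k\otimes\tilde S_k)^2$ of two spin-1 systems is locally equivalent to $\mathbb 1+3P_3$. Its capacity is $3.876$ ebits per unit time, and approaching this value requires ancillas of unbounded dimension.

## IV. Conclusions

The parameter $\Omega$ continues to control entanglement generation when arbitrary ancillas are allowed, but the sharp constant rises from $1.9123$ to $2.5280$. The extremal Hamiltonian is the isotropic exchange interaction. For it we have proved that the state of Dür *et al.* is optimal, which confirms the numerical observation of [6] in this case. The sufficiency of a finite ancilla does not extend to the projectors $P_d$ with $d\ge3$.

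All results hold for Hermitian Hamiltonians and for $\mathcal{PT}$-symmetric ones with a product $\mathcal{CPT}$ inner product. For anisotropic two-qubit couplings with $\mu_3\ne0$, Theorem 2 gives bounds only. The exact capacity of these couplings, and whether qubit ancillas always suffice for them, remain open.
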